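\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\bm{a}}\newcommand{\bb}{\bm{b}}\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}\newcommand{\bp}{\bm{p}}\newcommand{\bq}{\bm{q}}
\newcommand{\br}{\bm{r}}\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}\newcommand{\bx}{\bm{x}}\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}\newcommand{\bxi}{\bm{\xi}}\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\BA}{\bm{A}}\newcommand{\BB}{\bm{B}}\newcommand{\BE}{\bm{E}}
\newcommand{\BI}{\bm{I}}\newcommand{\BM}{\bm{M}}\newcommand{\BP}{\bm{P}}
\newcommand{\BS}{\bm{S}}\newcommand{\BV}{\bm{V}}\newcommand{\BW}{\bm{W}}
\newcommand{\BX}{\bm{X}}\newcommand{\BY}{\bm{Y}}\newcommand{\BZ}{\bm{Z}}
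\newcommand{\A}{\mathcal{A}}\newcommand{\MN}{\mathcal{N}}
\newcommand{\MS}{\mathcal{S}}\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\E}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\tF}{\widetilde{F}}\newcommand{\eps}{\varepsilon}
\newcommand{\Dh}{\Delta\bm{h}}\newcommand{\Dx}{\Delta\bm{x}}\newcommand{\Dz}{\Delta\bm{z}}
\newcommand{\hbh}{\hat{\bm{h}}}\newcommand{\hbx}{\hat{\bm{x}}}
\newcommand{\lag}{\langle}\newcommand{\rag}{\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\title{\bf A Short Proof of Rapid and Robust Blind Deconvolution
by Regularized Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the recovery of two signals from their noisy convolution when both lie in
known subspaces, one of them random. Li, Ling, Strohmer, and Wei proved that a spectral
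initial guess followed by regularized gradient descent solves this problem at a geometric
rate from a nearly optimal number of measurements. We give a short, self-contained proof
of their theorem for the same algorithm. Conditioning on the measurement vectors along the
true signal reduces the isometry estimates to one application of Gaussian concentration.
Convexity of the penalty replaces the case analysis of its gradient. The proof also saves
a logarithmic factor in the number of measurements and improves the explicit constants.
\end{abstract}

\section{Introduction}

A convolution $\by=\bm{f}\ast\bm{g}$ does not determine its two factors. It can do so, up
to scaling, once $\bm{f}$ and $\bm{g}$ are known to lie in subspaces of small dimensions
$K$ and $N$. Finding them is then a nonconvex problem. Li, Ling, Strohmer, and
Wei~\cite{LLSW} showed that a penalized gradient method solves it, quickly and stably, when
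the signal length exceeds $K+N$ by logarithmic and incoherence factors.

This paper gives a simpler proof of that result. It rests on two observations.

The first is that \emph{only one of the two unknowns should be decomposed}. Let
$(\bh_0,\bx_0)$ be the true coefficient vectors, with $\bx_0$ belonging to the random
subspace. If we split $\bx$ along $\bx_0$ and leave $\bh$ intact, the error
$\bh\bx^*-\bh_0\bx_0^*$ takes the form $\bp\bx_0^*+\bh\bq^*$ with $\bq\perp\bx_0$. The two
terms are measured by independent Gaussian vectors. After conditioning on the first, the
norm of the measurements is a Lipschitz function of the second, and the Lipschitz constant
is controlled by the incoherence of $\bh$. This gives the isometry estimates in one step.
The same conditioning handles the initial guess.

The second is that \emph{the penalty is convex}. If we compare the current point with an
exact solution at which the penalty vanishes, then the inequality we need for the gradient
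of the penalty is just the tangent inequality for a convex function. Such a solution is
found nearby by clipping one scalar.

\subsection{State of the art}

The model comes from Ahmed, Recht, and Romberg~\cite{ARR}, who solved it by convex
programming. The algorithm, the theorem, and the organization of the proof around four
conditions are those of~\cite{LLSW}. That paper in turn builds on work on matrix
completion~\cite{KMO,SL}, where a penalty and a sublevel set are used to confine the
iterates. We keep this outline and change how the conditions are established.

In~\cite{LLSW} the error is split into four pieces. Three are handled by an isometry
theorem on the tangent space, imported from~\cite{ARR}, and the fourth by a separate net
argument. The initial guess needs a further matrix Bernstein computation. Regularity is
obtained from a slightly shrunken comparison point, with estimates for each of three
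penalty terms in each of two cases. Here the tangent space, the shrinking, and the
term-by-term estimates all disappear. No lemma of~\cite{LLSW} or~\cite{ARR} is used, and
the only outside tools are the general facts listed in the Appendix.

Later work has mostly extended the original argument or changed the algorithm. The argument
was carried over to demixing by Ling and Strohmer~\cite{LS}, and to modulated inputs
in~\cite{Ahmed,HA}. Huang and Hand~\cite{HH} ease the analysis by passing to a quotient
manifold, with a different penalty and a different iteration. Ma, Wang, Chi, and
Chen~\cite{MWCC} and Chen, Fan, Wang, and Yan~\cite{CFWY} dispense with the incoherence
penalty and obtain constant stepsizes. Their leave-one-out proofs are much longer and
require the ninth power of a logarithm.

Several of our ingredients have precedents. The closest to our deterministic argument is
the work of Charisopoulos, Davis, D\'iaz, and Drusvyatskiy~\cite{CDDD} on a nonsmooth,
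constrained formulation. They combine weak convexity with a bound on the distance to a
bounded set of solutions, and Lemma~\ref{lem:near} is a penalized relative of their
Proposition~4.2. For convex functions, the passage from an error bound to a gradient
inequality is treated in~\cite{BNPS}. Splitting Gaussian vectors along the signal is a
familiar device, see e.g.~\cite{PV}, and so is the way we pass from a net to the whole set,
see e.g.~\cite{CP}. Isometry properties for spectrally flat signals were obtained by other
methods in~\cite{LJ}. Our contribution is to show that these simple devices suffice for the
whole theorem of~\cite{LLSW}.

\subsection{Organization of the paper}

Section~\ref{s:setup} fixes the model. Section~\ref{s:algo} recalls the algorithm and
states the two theorems, which are proved in Section~\ref{s:proof}. The Appendix states the
standard facts that we cite.

\subsection{Notation}

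We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix,
$\|\cdot\|_F$ for the Frobenius norm, and $\lag\bm{U},\BV\rag=\mathrm{Tr}(\bm{U}^*\BV)$.
Also $s_+=\max\{s,0\}$. A \emph{standard Gaussian} vector or matrix has independent complex
entries whose real and imaginary parts are independent $N(0,\frac12)$ variables. For a real
function $f$ of a complex vector, $\nabla f=\partial f/\partial\bar{\bz}$ is the Wirtinger
gradient. Thus the derivative of $f$ in the direction $\Dz$ is
$2\Real\lag\nabla f,\Dz\rag$. The letters $C$, $C'$, $C_0$ denote absolute constants.

\section{Problem setup}\label{s:setup}

In the Fourier domain, the convolution model of~\cite{ARR,LLSW} reads
\begin{equation}\label{eq:model}
\by=\diag(\BB\bh_0)\overline{\BA\bx_0}+\be\in\CC^L .
\end{equation}
The unknowns $\bh_0\in\CC^K$ and $\bx_0\in\CC^N$ are fixed, and are scaled so that
$\|\bh_0\|=\|\bx_0\|=\sqrt{d_0}>0$. The matrix $\BA\in\CC^{L\times N}$ is standard
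Gaussian, with rows $\ba_l^*$. The noise $\be$ is $\sigma d_0/\sqrt L$ times a standard
Gaussian vector independent of $\BA$. The matrix $\BB\in\CC^{L\times K}$ is deterministic,
with rows $\bb_l^*$, and satisfies
\[
\BB^*\BB=\BI,\qquad \max_l\|\bb_l\|^2\le \kappa K/L .
\]
For $K$ columns of the unitary Fourier matrix, $\kappa=1$. We assume $L\ge2$.

Define $\A:\CC^{K\times N}\to\CC^L$ and its adjoint by
\[
\A(\BZ)=(\bb_l^*\BZ\ba_l)_{l=1}^L,\qquad \A^*(\br)=\BB^*\diag(\br)\BA .
\]
Then $\by=\A(\bh_0\bx_0^*)+\be$. We write $\|\A\|$ for the norm of $\A$ with respect to
$\|\cdot\|_F$. The incoherence of $\bh_0$ is
$\mu_h=\sqrt L\|\BB\bh_0\|_\infty/\|\bh_0\|\ge1$. Throughout we fix
\[
\mu\ge\mu_h,\qquad 0<\eps\le\tfrac1{15},\qquad \gamma\ge1 .
\]

\section{Algorithm and main result}\label{s:algo}

\subsection{The basin of attraction}

As in~\cite{LLSW}, three sets of pairs $\bz=(\bh,\bx)$ control size, incoherence, and
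accuracy:
\begin{gather*}
\MN_{d_0}=\{\|\bh\|\le2\sqrt{d_0},\ \|\bx\|\le2\sqrt{d_0}\},\qquad
\MN_\mu=\{\sqrt L\|\BB\bh\|_\infty\le4\mu\sqrt{d_0}\},\\
\MN_\eps=\{\|\bh\bx^*-\bh_0\bx_0^*\|_F\le\eps d_0\}.
\end{gather*}
The basin and the set of admissible starting points are
\[
\MN=\MN_{d_0}\cap\MN_\mu\cap\MN_\eps,\qquad
\MN_{\rm init}=\tfrac1{\sqrt3}\MN_{d_0}\cap\tfrac1{\sqrt3}\MN_\mu\cap\MN_{\frac25\eps}.
\]

\subsection{Objective function and algorithm}

The objective is $\tF=F+G$, where $F(\bh,\bx)=\|\A(\bh\bx^*)-\by\|^2$ and
\[
G(\bh,\bx)=\rho\left[G_0\Big(\frac{\|\bh\|^2}{2d}\Big)+G_0\Big(\frac{\|\bx\|^2}{2d}\Big)
+\sum_{l=1}^LG_0\Big(\frac{L|\bb_l^*\bh|^2}{8d\mu^2}\Big)\right],
\qquad G_0(s)=(s-1)_+^2 .
\]
Here $d$ is an estimate of $d_0$ and $\rho$ is a weight. The algorithm of~\cite{LLSW} has
two stages.

\medskip\noindent
{\bf Algorithm 1 (initialization).} Let $d$ be the largest singular value of $\A^*(\by)$,
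with unit singular vectors $\hbh,\hbx$ such that $\A^*(\by)\hbx=d\hbh$. Put
$\bv_0=\sqrt d\,\hbx$. Let $\bu_0$ be the Euclidean projection of $\sqrt d\,\hbh$ onto the
convex set $Q=\{\bw:\sqrt L\|\BB\bw\|_\infty\le2\mu\sqrt d\}$.

\medskip\noindent
{\bf Algorithm 2 (gradient descent).} Starting from $\bz_0=(\bu_0,\bv_0)$, compute
$\bz_t=(\bu_t,\bv_t)$ by $\bz_{t+1}=\bz_t-\eta\nabla\tF(\bz_t)$.

\subsection{Main results}

The following statements contain Theorems~3.1 and~3.2 of~\cite{LLSW}. In both, $C$ is a
sufficiently large absolute constant.

\begin{theorem}\label{thm:init}
Suppose that
\begin{equation}\label{eq:Linit}
L\ge C\eps^{-2}\big[(\mu_h^2+\sigma^2)(K+N+\gamma\log L)+\gamma\kappa K\log L\big].
\end{equation}
Then, with probability at least $1-L^{-\gamma}$, Algorithm~1 returns
$(\bu_0,\bv_0)\in\MN_{\rm init}$ and $\frac9{10}d_0\le d\le\frac{11}{10}d_0$.
\end{theorem}

\begin{theorem}\label{thm:main}
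Suppose that
\begin{equation}\label{eq:L}
L\ge C\eps^{-2}\big[(\mu^2+\sigma^2)(K+N+\gamma\log L)+\gamma\kappa K\log L\big].
\end{equation}
With probability at least $1-L^{-\gamma}$, the following holds simultaneously for all
$\bz_0\in\MN_{\rm init}$, all $d\in[\frac9{10}d_0,\frac{11}{10}d_0]$, all $\rho\ge d^2$, and
all $0<\eta\le1/C_L$, where
\begin{equation}\label{eq:CL}
C_L=d_0\Big[9\|\A\|^2+\frac{\rho}{d^2}\Big(7+\frac{3L}{2\mu^2}\Big)\Big].
\end{equation}
The iterates of Algorithm~2 stay in $\MN$, and with $\omega=d_0/100$,
\begin{equation}\label{eq:main}
\|\bu_t\bv_t^*-\bh_0\bx_0^*\|_F\le
r_t:=\max\Big\{\tfrac1{\sqrt3}(1-\eta\omega)^{t/2}\eps d_0,\ 7\|\A^*(\be)\|\Big\}.
\end{equation}
Moreover, with $\hat d_t=\|\bu_t\|\|\bv_t\|$,
\begin{equation}\label{eq:angles}
\max\{\sin\angle(\bu_t,\bh_0),\,\sin\angle(\bv_t,\bx_0)\}\le r_t/\hat d_t,
\qquad |\hat d_t-d_0|\le r_t .
\end{equation}
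On the same event,
\begin{equation}\label{eq:norms}
\|\A^*(\be)\|\le C_0\sigma d_0\sqrt{\frac{K+N+\gamma\log L}{L}},\qquad
\|\A\|^2\le C_0(N+\gamma\log L).
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Since $\mu\ge1$, condition~\eqref{eq:L} holds for bounded $\kappa$ as soon as
\[
L\ge C'\gamma(\mu^2+\sigma^2)\max\{K,N\}\log L/\eps^2 ,
\]
and likewise for~\eqref{eq:Linit} with $\mu_h$. The hypotheses of~\cite{LLSW} are these with
$\log^2L$ in place of $\log L$, together with $\rho\ge d^2+2\|\be\|^2$.
\item The conclusion of~\cite{LLSW} has
$\frac23(1-\eta d_0/5000)^{t/2}\eps d_0+50\|\A^*(\be)\|$ in place of $r_t$, which is larger.
It is asserted there with probability $1-4L^{-\gamma}-\gamma^{-1}e^{-(K+N)}$. The bound on
$\|\A^*(\be)\|$ given there follows from~\eqref{eq:norms}.
\item The explicit smoothness constant of~\cite{LLSW} is
$\sqrt2d_0[10\|\A\|^2+\frac{\rho}{d^2}(5+\frac{3L}{2\mu^2})]$. It exceeds~\eqref{eq:CL}, so
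every stepsize it permits is permitted here. See also Remark~\ref{rem:CL}.
\end{enumerate}

\section{Proof of the main theorem}\label{s:proof}

We first deduce the convergence claims from four conditions, which adapt those
of~\cite{LLSW}. We then verify the conditions and prove Theorem~\ref{thm:init}.

Divide all signals by $\sqrt{d_0}$, divide $\by,\be,d$ by $d_0$ and $\rho$ by $d_0^2$, and
multiply $\eta$ by $d_0$. This preserves both algorithms and both theorems, so
\emph{from now on $d_0=1$}. For $\bz=(\bh,\bx)$ and $\bw\in\CC^K$ we write
\[
\BZ=\bh\bx^*-\bh_0\bx_0^*,\qquad \delta=\|\BZ\|_F,\qquad \nu=\|\A^*(\be)\|,\qquad
\|\bw\|_\mu=\max\Big\{\|\bw\|,\frac{\sqrt L}{\mu}\|\BB\bw\|_\infty\Big\}.
\]
Thus $\|\bh_0\|_\mu=1$, and $\|\bh\|_\mu\le4$ on $\MN$. We also write the penalty as
\[
G(\bz)=\rho\sum_{j=1}^{L+2}G_0(\|\BM_j\bz\|^2),
\]
where the linear maps $\BM_j$ send $\bz$ to $\bh/\sqrt{2d}$, $\bx/\sqrt{2d}$, and
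$\sqrt{L/(8d\mu^2)}\,\bb_l^*\bh$. The function $G$ is continuously differentiable. It is
convex because $G_0$ is convex and nondecreasing. Furthermore,
\begin{equation}\label{eq:Mj}
\MN_{d_0}\cap\MN_\mu=\{\bz:\|\BM_j\bz\|^2\le2/d\text{ for all }j\}.
\end{equation}

\subsection{Four conditions and the proof of Theorem~\ref{thm:main}}

It is convenient to shift the objective by a constant. Put
\[
\Phi=\tF-\|\be\|^2+10\nu^2=\|\A(\BZ)\|^2-2\Real\lag\A^*(\be),\BZ\rag+G+10\nu^2,
\]
and let $\Omega=\{\bz\in\MN:\Phi(\bz)\le\eps^2/4\}$.

\begin{condition}[Local isometry]\label{c:rip}
{\rm(a)} On $\MN$, $\big|\|\A(\BZ)\|^2-\delta^2\big|\le\delta^2/20$.

{\rm(b)} For all $\bw$ and $\bx$,
$\|\A(\bw\bx^*)\|\le\big(\|\bw\|+\frac1{400}\|\bw\|_\mu\big)\|\bx\|$.
\end{condition}

\begin{condition}[Robustness]\label{c:noise}
$\nu\le\eps/20$.
\end{condition}

\begin{condition}[Local regularity]\label{c:reg}
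If $\bz\in\Omega$ and $\Phi(\bz)\ge36\nu^2$, then $\|\nabla\tF(\bz)\|^2\ge\Phi(\bz)/100$.
\end{condition}

\begin{condition}[Local smoothness]\label{c:smooth}
If $\bz$ and $\bz+\Dz$ lie in $\MN$, then
\[
\tF(\bz+\Dz)\le\tF(\bz)+2\Real\lag\nabla\tF(\bz),\Dz\rag+C_L\|\Dz\|^2 .
\]
\end{condition}

Since $\BZ$ has rank at most two,
$2|\lag\A^*(\be),\BZ\rag|\le2\sqrt2\,\nu\delta\le\frac15\delta^2+10\nu^2$.
Condition~\ref{c:rip}(a) therefore gives
\begin{equation}\label{eq:sandwich}
\tfrac34\delta^2+G\ \le\ \Phi\ \le\ \tfrac54\delta^2+G+20\nu^2\qquad\text{on }\MN .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:rip} and~\ref{lem:noise} show that Conditions~\ref{c:rip}
and~\ref{c:noise} and the bounds~\eqref{eq:norms} hold on an event of probability at least
$1-L^{-\gamma}$. This event does not depend on $\bz_0,d,\rho,\eta$. On it,
Lemmas~\ref{lem:reg} and~\ref{lem:smooth} give the other two conditions.

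\emph{The starting point lies in $\Omega$.} We have $\|\BM_j\bz_0\|^2\le2/(3d)<1$ for all
$j$, so $G(\bz_0)=0$. By~\eqref{eq:sandwich},
$\Phi(\bz_0)\le\frac54(\frac25\eps)^2+20(\eps/20)^2=\eps^2/4$.

\emph{The set $\Omega$ lies in the interior of $\MN$.} On $\Omega$, \eqref{eq:sandwich}
gives $\delta<\eps$ and $G\le\frac1{900}<(2-d)^2\le\rho G_0(2/d)$. So all the inequalities
in~\eqref{eq:Mj} are strict as well.

\emph{The iterates stay in $\Omega$.} Let $\bz_t\in\Omega$ and put
$\bz(s)=\bz_t-s\nabla\tF(\bz_t)$. As $\MN$ is closed, there is a largest $s\in[0,\eta]$ with
$\bz([0,s])\subset\MN$. Condition~\ref{c:smooth} and $C_Ls\le1$ give
\begin{equation}\label{eq:descent}
\Phi(\bz(s))\le\Phi(\bz_t)-s\|\nabla\tF(\bz_t)\|^2 .
\end{equation}
Hence $\bz(s)$ is in $\Omega$ and is an interior point of $\MN$. This forces $s=\eta$, that
is, $\bz(s)=\bz_{t+1}$.

\emph{The rate.} By~\eqref{eq:descent} and Condition~\ref{c:reg},
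$\Phi(\bz_{t+1})\le\max\{(1-\eta\omega)\Phi(\bz_t),\,36\nu^2\}$, where $0<\eta\omega<1$.
By induction and~\eqref{eq:sandwich},
\[
\tfrac34\delta(\bz_t)^2\le\Phi(\bz_t)\le\max\{(1-\eta\omega)^t\eps^2/4,\ 36\nu^2\},
\]
which implies~\eqref{eq:main}. The triangle inequality gives
$|\hat d_t-1|\le\delta(\bz_t)$. Finally,
\[
\hat d_t\sin\angle(\bu_t,\bh_0)
=\|(\BI-\bh_0\bh_0^*)(\bu_t\bv_t^*-\bh_0\bx_0^*)\|_F\le\delta(\bz_t),
\]
and similarly for $\bv_t$. This proves~\eqref{eq:angles}.
\end{proof}

\subsection{Supporting lemmata and local isometry}

We begin with the decomposition that is used throughout.

\begin{lemma}\label{lem:split}
Let $\bz\in\MN_{d_0}\cap\MN_\eps$. Write $\bx=\beta\bx_0+\bq$ with $\bq\perp\bx_0$, and put
$\bp=\bar\beta\bh-\bh_0$. Then $\beta\ne0$ and
\[
\BZ=\bp\bx_0^*+\bh\bq^*,\qquad \|\bp\|\le\delta,\qquad
\|\bp/\bar\beta\|^2+\|\bq\|^2\le(\tfrac{15}7\delta)^2 .
\]
\end{lemma}

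\begin{proof}
The identity is immediate, and it gives $\delta^2=\|\bp\|^2+\|\bh\|^2\|\bq\|^2$. Hence
$|\beta|\|\bh\|=\|\bh_0+\bp\|\ge\frac{14}{15}$. Both $|\beta|$ and $\|\bh\|$ are at most
$2$, so both are at least $\frac7{15}$.
\end{proof}

For the probabilistic estimates, put
\[
\tau^2=40(K+N)+\gamma\log L,\qquad \bxi=(\bx_0^*\ba_l)_{l=1}^L=\overline{\BA\bx_0}.
\]
The vector $\bxi$ is standard Gaussian and independent of $\BA(\BI-\bx_0\bx_0^*)$. Call an
event \emph{rare} if its probability is at most $L^{-\gamma}/20$. Each theorem will exclude
at most five rare events. Either of~\eqref{eq:Linit} and~\eqref{eq:L} implies $L\ge40$, and
$K\le L$ because $\BB^*\BB=\BI$.

\begin{lemma}\label{lem:basic}
{\rm(a)} Let $\bzeta\in\CC^L$ be standard Gaussian, $0<\theta\le1$, and
$L\ge18\gamma\kappa K\theta^{-2}\log L$. Outside a rare event,
$\BS(\bzeta):=\sum_l|\zeta_l|^2\bb_l\bb_l^*$ satisfies $\|\BS(\bzeta)-\BI\|\le\theta$. In
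that case
\[
\|\BB^*\diag(\bzeta)\|\le\sqrt2,\qquad
\big|\|\diag(\bzeta)\BB\bp\|-\|\bp\|\big|\le\theta\|\bp\|\quad\text{for all }\bp .
\]
{\rm(b)} Let $\BP$ be a fixed orthogonal projection on $\CC^N$, and let
$\BM\in\CC^{K\times L}$ be independent of $\BA\BP$. Outside a rare event,
$\|\BM\BA\BP\|\le2\tau\|\BM\|$.
\end{lemma}

\begin{proof}
(a) Put $b=\kappa K/L$ and $\BX_l=\pm(|\zeta_l|^2-1)\bb_l\bb_l^*$. The variable
$|\zeta_l|^2$ is exponential with mean one, so $\E\big||\zeta_l|^2-1\big|^k\le1+k!/e\le k!$
for $k\ge2$. Thus $\E\BX_l^k\preceq k!\,b^{k-1}\bb_l\bb_l^*$. Apply
Theorem~\ref{thm:bern} for each sign, with $\BV_l=2b\,\bb_l\bb_l^*$. The failure
probability is at most $2Ke^{-\theta^2/(6b)}\le2L^{1-3\gamma}\le L^{-\gamma}/20$. The last
two claims follow from $\|\diag(\bzeta)\BB\bp\|^2=\bp^*\BS(\bzeta)\bp$.

(b) Condition on $\BM$. For $\|\bu\|,\|\bv\|\le1$, the variable $\bu^*\BM\BA\BP\bv$ is a
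centered complex Gaussian of variance at most $\|\BM\|^2$. Its modulus exceeds $\tau\|\BM\|$
with probability at most $e^{-\tau^2}$. Take a union bound over $\frac14$-nets of the two
unit balls, which give at most $12^{2(K+N)}$ pairs (Lemma~\ref{lem:net}). Outside a rare
event we get $\|\BM\BA\BP\|\le\tau\|\BM\|+\frac12\|\BM\BA\BP\|$.
\end{proof}

The next lemma is the main probabilistic step.

\begin{lemma}\label{lem:rip}
Assume~\eqref{eq:L}. Outside two rare events, for all $\bp,\bw\in\CC^K$ and all
$\bq\perp\bx_0$,
\begin{equation}\label{eq:rip}
\Big|\|\A(\bp\bx_0^*+\bw\bq^*)\|-\|\bp\bx_0^*+\bw\bq^*\|_F\Big|
\le\tfrac1{400}\max\{\|\bp\|,\ \|\bw\|_\mu\|\bq\|\}.
\end{equation}
This inequality implies Condition~\ref{c:rip}.
\end{lemma}

\begin{proof}
Put $D(\BY)=\big|\|\A(\BY)\|-\|\BY\|_F\big|$ and
\[
\MZ=\{\bp\bx_0^*+\bw\bq^*:\ \|\bp\|\le1,\ \|\bw\|_\mu\le1,\ \|\bq\|\le1,\ \bq\perp\bx_0\}.
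\]
By homogeneity it suffices to show that $m:=\max_{\MZ}D\le10\theta$, where
$\theta=\frac1{4000}$. By~\eqref{eq:L} we have $\mu(1+\tau)/\sqrt L\le\theta$, and
Lemma~\ref{lem:basic}(a) applies. Condition on a value of $\bxi$ with
$\|\BS(\bxi)-\BI\|\le\theta$.

For a fixed $\BY=\bp\bx_0^*+\bw\bq^*\in\MZ$,
\[
\A(\BY)=\diag(\bxi)\BB\bp+\|\bq\|\diag(\BB\bw)\bzeta,
\]
with $\bzeta$ standard Gaussian and independent of $\bxi$. So $\|\A(\BY)\|$ is a
$(\mu/\sqrt L)$-Lipschitz function of $\bzeta$. Its root mean square is
$(\|\diag(\bxi)\BB\bp\|^2+\|\bw\|^2\|\bq\|^2)^{1/2}$, which is within $\theta$ of
$\|\BY\|_F=(\|\bp\|^2+\|\bw\|^2\|\bq\|^2)^{1/2}$. By Theorem~\ref{thm:gauss},
$D(\BY)\le2\theta$ except with probability $2e^{-\tau^2}$.

Choose $\theta$-nets of the three unit balls in the definition of $\MZ$, each in its own
norm. There are at most $(3/\theta)^{4K+2N}\le e^{38(K+N)}$ triples $(\bp',\bw',\bq')$, and
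$2e^{38(K+N)-\tau^2}\le L^{-\gamma}/20$. So outside a second rare event, $D(\BY')\le2\theta$
for all the corresponding matrices $\BY'$. Every $\BY\in\MZ$ has such a $\BY'$ with
\[
\BY-\BY'=\big[(\bp-\bp')\bx_0^*+(\bw-\bw')\bq^*\big]+\bw'(\bq-\bq')^*
\ \in\ \theta\MZ+\theta\MZ .
\]
On $\MZ$ we have $\|\cdot\|_F\le\sqrt2$ and $\|\A(\cdot)\|\le\sqrt2+m$. Therefore
$m\le2\theta+2\theta(2\sqrt2+m)$, and so $m\le10\theta$. This proves~\eqref{eq:rip}.

For Condition~\ref{c:rip}(a), apply~\eqref{eq:rip} to the decomposition in
Lemma~\ref{lem:split}. The maximum is at most $4\cdot\frac{15}7\delta\le9\delta$, and
$|(1\pm\frac9{400})^2-1|\le\frac1{20}$. For (b), write $\bx=\beta\bx_0+\bq$ with
$\bq\perp\bx_0$ and take $\bp=\bar\beta\bw$. The maximum is then at most
$\|\bw\|_\mu\|\bx\|$.
\end{proof}

\begin{lemma}\label{lem:noise}
Assume~\eqref{eq:Linit}, which is weaker than~\eqref{eq:L}. Outside two rare events,
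$\nu\le3\sigma\tau/\sqrt L\le\eps/20$. Outside one more,
$\|\A\|\le\sqrt N+1+\sqrt{3\gamma\log L}$.
\end{lemma}

\begin{proof}
We have $\A^*(\be)=\BM\BA$ with $\BM=\BB^*\diag(\be)$ independent of $\BA$.
Lemma~\ref{lem:basic}(a) gives $\|\BM\|\le\sigma\sqrt{2/L}$, and part (b) with $\BP=\BI$
gives the first claim. Next,
\[
\|\A(\BY)\|^2\le\sum_l\|\BY^*\bb_l\|^2\|\ba_l\|^2\le\|\BY\|_F^2\max_l\|\ba_l\|^2 .
\]
Apply Theorem~\ref{thm:gauss} to each $\|\ba_l\|$ with $t^2=3\gamma\log L$.
\end{proof}

\subsection{Local regularity}

Put $R=\sqrt{2d}\in(1,2)$. For $\beta\in\CC\setminus\{0\}$, let
$\bz^{\beta}=(\bh_0/\bar\beta,\ \beta\bx_0)$. This is an exact solution, in the sense that
$\BZ=\bm{0}$ there. Define
\[
\MS=\{\bz^{\beta}:\ 1/R\le|\beta|\le R\}.
\]
On $\MS$ we have $\|\bh\|_\mu\le R$ and $\|\bx\|\le R$, and hence $G=0$.

\begin{lemma}\label{lem:near}
For every $\bz\in\MN_{d_0}\cap\MN_\eps$ there is $\bz_\star\in\MS$ with
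$\|\bz-\bz_\star\|^2\le9\big(\frac34\delta^2+G(\bz)\big)$.
\end{lemma}

\begin{proof}
We will use only the two norm terms of $G$. These terms and the sets
$\MN_{d_0},\MN_\eps,\MS$ are symmetric under exchanging $(\bh,\bh_0)$ with $(\bx,\bx_0)$.
So we may assume $|\bx_0^*\bx|\ge|\bh_0^*\bh|$. In the notation of Lemma~\ref{lem:split},
\[
|\beta|^2\ge|\bar\beta\,\bh_0^*\bh|=|1+\bh_0^*\bp|\ge\tfrac{14}{15}>R^{-2},\qquad
\|\bz-\bz^\beta\|=\|(\bp/\bar\beta,\bq)\|\le\tfrac{15}7\delta .
\]
Let $\beta'$ be the point nearest to $\beta$ in the disk of radius $R$ about $0$, and put
$\bz_\star=\bz^{\beta'}\in\MS$. Let $s=|\beta-\beta'|=(|\beta|-R)_+$. If $s>0$, then
$|\beta|,|\beta'|\ge1$, so in every case $\|\bz^\beta-\bz_\star\|^2\le2s^2$. Since
$\rho\ge d^2$ and $\|\bx\|\ge|\beta|$,
\[
G(\bz)\ge\tfrac14(\|\bx\|^2-R^2)_+^2\ge R^2s^2\ge\tfrac95s^2 .
\]
By the triangle and Cauchy--Schwarz inequalities,
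\[
\|\bz-\bz_\star\|^2\le\Big(\tfrac{15}7\delta+\sqrt{\tfrac{10}9G(\bz)}\Big)^2
\le\big(\tfrac{300}{49}+\tfrac{10}9\big)\big(\tfrac34\delta^2+G(\bz)\big).
\]
The first factor on the right is less than $9$.
\end{proof}

\begin{lemma}\label{lem:reg}
Conditions~\ref{c:rip} and~\ref{c:noise} imply Condition~\ref{c:reg}.
\end{lemma}

\begin{proof}
Let $\bz\in\Omega$ with $\Phi=\Phi(\bz)\ge36\nu^2$. Take $\bz_\star$ from
Lemma~\ref{lem:near}, and put $\Dz=(\Dh,\Dx)=\bz-\bz_\star$ and $\BV=\Dh\Dx^*$.
By~\eqref{eq:sandwich}, $\|\Dz\|\le3\sqrt\Phi$.

As $\bz_\star$ is an exact solution, $\Dh\,\bx^*+\bh\,\Dx^*=\BZ+\BV$. Therefore
\begin{align*}
2\Real\lag\nabla F(\bz),\Dz\rag&=2\Real\lag\A(\BZ)-\be,\ \A(\BZ+\BV)\rag\\
&=F(\bz)-\|\be\|^2+\|\A(\BZ+\BV)\|^2-\|\A(\BV)\|^2-2\Real\lag\A^*(\be),\BV\rag .
\end{align*}
As $G$ is convex and $G(\bz_\star)=0$,
\[
2\Real\lag\nabla G(\bz),\Dz\rag\ge G(\bz).
\]
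Add the two relations and drop the square $\|\A(\BZ+\BV)\|^2$. Since $\BV$ has rank at most
one, we obtain
\begin{equation}\label{eq:key}
6\sqrt\Phi\,\|\nabla\tF(\bz)\|\ \ge\ \Phi-10\nu^2-\|\A(\BV)\|^2-2\nu\|\BV\|_F .
\end{equation}

It remains to see that the subtracted terms are small. We have $\sqrt\Phi\le\frac1{30}$,
$\nu\le\frac1{300}$, $\|\BV\|_F\le\frac12\|\Dz\|^2\le\frac92\Phi$, and
$\|\Dh\|_\mu\le4+R\le6$. Condition~\ref{c:rip}(b) gives
\[
\|\A(\BV)\|\le\tfrac92\Phi+\tfrac6{400}\cdot3\sqrt\Phi\le\tfrac15\sqrt\Phi .
\]
So the three subtracted terms in~\eqref{eq:key} are at most $0.28\Phi$, $0.04\Phi$, and
$0.03\Phi$. Hence $\|\nabla\tF(\bz)\|\ge\sqrt\Phi/10$.
\end{proof}

\subsection{Local smoothness}

\begin{lemma}\label{lem:smooth}
Condition~\ref{c:noise} implies Condition~\ref{c:smooth}, with $C_L$ as in~\eqref{eq:CL}.
\end{lemma}

\begin{proof}
We bound the remainders of $F$ and $G$ after their first-order terms at $\bz$. Let
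$\Dz=(\Dh,\Dx)$, $\br=\A(\BZ)-\be$, and
\[
\BW=(\bh+\Dh)(\bx+\Dx)^*-\bh\bx^*=\Dh\,\bx^*+(\bh+\Dh)\Dx^* .
\]
Then $\|\BW\|_F^2\le8\|\Dz\|^2$ and $\|\A^*(\br)\|\le\|\A\|^2\delta+\nu\le\|\A\|^2+1$. The
remainder of $F$ equals
\[
\|\A(\BW)\|^2+2\Real\lag\A^*(\br),\Dh\Dx^*\rag\le(9\|\A\|^2+1)\|\Dz\|^2 .
\]

For $G$, put $a=\|\BM_j\bz\|^2$ and $a'=\|\BM_j(\bz+\Dz)\|^2$. Both are at most $2/d$
by~\eqref{eq:Mj}. Since $G_0'$ is $2$-Lipschitz,
$G_0(a')\le G_0(a)+G_0'(a)(a'-a)+(a'-a)^2$. Here
\[
0\le G_0'(a)\le\tfrac4d,\qquad
a'-a=2\Real\lag\BM_j\bz,\BM_j\Dz\rag+\|\BM_j\Dz\|^2,
\]
and $(a'-a)^2\le(\sqrt a+\sqrt{a'})^2\|\BM_j\Dz\|^2\le\frac8d\|\BM_j\Dz\|^2$. Using
$\BB^*\BB=\BI$, the remainder of $G$ is therefore at most
\[
\frac{12\rho}d\sum_j\|\BM_j\Dz\|^2\le\frac\rho{d^2}\Big(6+\frac{3L}{2\mu^2}\Big)\|\Dz\|^2 .
\]
Add the two bounds and use $1\le\rho/d^2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

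\begin{remark}\label{rem:CL}
{\rm In~\cite{LLSW}, $C_L$ may also be any Lipschitz constant of $\nabla\tF$ along segments
contained in $\MN_\eps\cap\{\tF\le\|\be\|^2+\eps^2/3\}$. That choice is covered too.
Integration gives the inequality of Condition~\ref{c:smooth} along such segments. In the
proof of~\eqref{eq:descent} one then replaces $\MN$ by the closed set
$\MN\cap\{\Phi\le\eps^2/3\}$, whose interior still contains $\Omega$. Varying $\bh$ near
$(\bh_0,\bx_0)$ shows that such a constant is at least $\frac{19}{20}$, so $\eta\omega<1$
remains true.}
\end{remark}

\subsection{Initialization}

\begin{lemma}\label{lem:spec}
Assume~\eqref{eq:Linit}. Outside four rare events, $\|\A^*(\by)-\bh_0\bx_0^*\|\le\eps/10$.
\end{lemma}

\begin{proof}
Put $\BM=\BB^*\diag(\bxi)\diag(\BB\bh_0)$ and $\BP=\BI-\bx_0\bx_0^*$. Then
$\A^*\A(\bh_0\bx_0^*)=\BM\BA$ and $\BM\BA\bx_0=\BM\bar{\bxi}=\BS(\bxi)\bh_0$. Hence
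\[
\A^*(\by)-\bh_0\bx_0^*=(\BS(\bxi)-\BI)\bh_0\bx_0^*+\BM\BA\BP+\A^*(\be).
\]
Lemma~\ref{lem:basic}(a) with $\theta=\eps/40$ bounds the first term by $\eps/40$, and gives
$\|\BM\|\le\mu_h\sqrt{2/L}$. As $\BM$ is independent of $\BA\BP$, part (b) bounds the second
term by $3\mu_h\tau/\sqrt L\le\eps/40$. Lemma~\ref{lem:noise} bounds the third by $\eps/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
Write $\A^*(\by)=\bh_0\bx_0^*+\BE$, with $\|\BE\|\le\eps/10$ by Lemma~\ref{lem:spec}. By
Weyl's inequality, $|d-1|\le\|\BE\|<\frac1{10}$, and the other singular values of
$\A^*(\by)$ are at most $\|\BE\|$. Projection onto $Q$ is $1$-Lipschitz and fixes $\bm{0}$,
so $\|\bu_0\|\le\sqrt d=\|\bv_0\|\le2/\sqrt3$. Together with $\bu_0\in Q$, this shows that
$(\bu_0,\bv_0)\in\frac1{\sqrt3}\MN_{d_0}\cap\frac1{\sqrt3}\MN_\mu$.

The vector $\bw=\bh_0\bx_0^*\hbx/\sqrt d$ lies in $Q$, because
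$\mu_h/\sqrt d\le2\mu\sqrt d$. Also $\sqrt d\,\hbh-\bw=\BE\hbx/\sqrt d$. Hence
$\|\bu_0-\bw\|\le\|\BE\|/\sqrt d$. With $\BP=\BI-\hbx\hbx^*$,
\[
\bu_0\bv_0^*-\bh_0\bx_0^*=(\bu_0-\bw)\bv_0^*-\bh_0\bx_0^*\BP .
\]
The first term has Frobenius norm at most $\|\BE\|$. The second has rank at most one, so its
Frobenius norm equals $\|(\A^*(\by)-\BE)\BP\|\le2\|\BE\|$. Thus
$\delta(\bu_0,\bv_0)\le\frac3{10}\eps\le\frac25\eps$.
\end{proof}

\section{Appendix: standard facts}

\begin{theorem}[Gaussian concentration]\label{thm:gauss}
Let $\bzeta\in\CC^n$ be standard Gaussian, and let $\phi\ge0$ be $\lambda$-Lipschitz on
$\CC^n$. Then for $t\ge0$,
\[
\PP\Big(\big|\phi(\bzeta)-(\E\phi(\bzeta)^2)^{1/2}\big|>\lambda(1+t)\Big)\le2e^{-t^2}.
\]
\end{theorem}

Indeed, the real coordinates of $\bzeta$ have variance $\frac12$. The usual concentration
and Poincar\'e inequalities~\cite[Theorems~5.6 and~3.20]{BLM} therefore give
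$\PP(|\phi-\E\phi|>\lambda t)\le2e^{-t^2}$ and $\mathrm{Var}\,\phi\le\lambda^2/2$. The latter
implies $0\le(\E\phi^2)^{1/2}-\E\phi\le\lambda$.

\begin{theorem}[Matrix Bernstein inequality, {\cite[Theorem~6.2]{Tropp}}]\label{thm:bern}
Let $\BX_l$ be finitely many independent, centered, Hermitian $K\times K$ random matrices.
Suppose that $\E\BX_l^k\preceq\frac{k!}2b^{k-2}\BV_l$ for all integers $k\ge2$, where $b>0$
and the $\BV_l\succeq\bm{0}$ are deterministic. Then for $\theta>0$,
\[
\PP\Big(\lambda_{\max}\Big(\sum_l\BX_l\Big)\ge\theta\Big)
\le K\exp\Big(-\frac{\theta^2/2}{\|\sum_l\BV_l\|+b\theta}\Big).
\]
\end{theorem}

\begin{lemma}[Nets]\label{lem:net}
For $0<\theta\le1$, the unit ball of any $n$-dimensional complex normed space contains a
$\theta$-net with at most $(3/\theta)^{2n}$ points.
\end{lemma}

\begin{proof}
Take a maximal $\theta$-separated subset. The open balls of radius $\theta/2$ about its
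points are disjoint and lie in the ball of radius $3/2$. Compare volumes.
\end{proof}

\end{document}
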